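# A short proof of the splash singularity for the free-surface Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Coutand and Shkoller that the free surface of a viscous fluid in two or three dimensions can self-intersect in finite time. We prescribe the positions of the particles at the final time and apply the implicit function theorem once, at the state of rest. The only PDE results used in the construction are classical elliptic regularity theorems. The proof also shows that every smooth self-touching shape is attained exactly.

## 1. Introduction

Let $d\in\{2,3\}$ and $\operatorname{Def}u=\nabla u+\nabla u^T$. The problem is

$$
\begin{aligned}
&u_t+u\cdot\nabla u+\nabla p=\Delta u,\qquad \operatorname{div}u=0 &&\text{in }\Omega(t),\\
&(\operatorname{Def}u)\,n=p\,n,\qquad \text{normal velocity of }\partial\Omega(t)=u\cdot n&&\text{on }\partial\Omega(t).
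\end{aligned}\tag{1}
$$

Any other viscosity $\nu>0$ is obtained by passing to $\nu u(\cdot,\nu t)$ and $\nu^2p(\cdot,\nu t)$.

**Theorem A** (Coutand–Shkoller [8, Theorem 1.1]). *There are a bounded $C^\infty$ domain $\Omega_0\subset\mathbb R^d$ and a divergence-free $u_0\in C^\infty(\overline{\Omega_0})$, with $(\operatorname{Def}u_0)n$ normal to $\partial\Omega_0$, such that the free surface of the solution of (1) self-intersects in finite time while remaining locally smooth.*

### Previous proofs

For the Euler equations, a splash is constructed by solving backward in time from the self-touching state [5, 7]. Viscosity prevents this. The known viscous proofs instead solve forward from a family of almost touching domains, and control the solutions uniformly as the gap closes.

- Castro, Córdoba, Fefferman, Gancedo and Gómez-Serrano [6] first proved the case $d=2$. They open the gap by a conformal map, then prove local existence and stability for the transformed equations.
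- Coutand and Shkoller [8] treat $d=2,3$. They combine Solonnikov's local existence theorem with nonlinear energy estimates that are uniform in the gap.
- Giga and Gu [10] recently treated the problem with surface tension. They regard the self-touching domain as a flat manifold and adapt Shibata's local existence theory to it.

The splashes obtained in [6, 8] can be made close to a prescribed shape.

### What is new

A **splash domain** is a compact connected smooth $d$-manifold $M$ with boundary, together with a smooth immersion $\iota:M\to\mathbb R^d$ that is injective on the interior $M^\circ$ but not on $M$.

**Theorem B.** *For every splash domain there are $T>0$ and a classical solution of (1) on $[-T,0)$, with $\Omega(t)=\eta(M^\circ,t)$ and $\eta_t=u\circ\eta$, such that:*

1. *$\eta\in C^\infty([-T,0];H^4(M))$, the map $\eta(\cdot,t)$ is an embedding for $t<0$, and $\eta(\cdot,0)=\iota$;*
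2. *$\eta$ is $C^\infty$ on $\partial M\times[-T,0]$, and $u(\cdot,t),p(\cdot,t)\in C^\infty(\overline{\Omega(t)})$ for each $t\in[-T,0)$.*

**Theorem B implies Theorem A.** Let $M$ be the closed ball of radius $\pi$ about the origin in $\mathbb C$ or in $\mathbb C\times\mathbb R$, and put
$$\iota(z)=e^z\qquad\text{or}\qquad\iota(z,s)=(e^z,s).$$
The only two points with the same image are the antipodal points $z=\pm i\pi$. Take $\Omega_0=\Omega(-T)$ and $u_0=u(\cdot,-T)$. The compatibility condition follows from the stress condition at $t=-T$. After time $T$ the surface of this ball of fluid touches itself at exactly one point. ∎

The solution we construct is *the* solution with these data, since it belongs to the usual uniqueness class. That class consists of Lagrangian velocities in $L^p_tW^{2,q}_x\cap W^{1,p}_tL^q_x$, with $2<p<\infty$ and $d<q<\infty$ [11, §2].

The idea of the proof is that only the equation for the velocity is irreversible. The equation $\eta_t=v$ for the position can be integrated from the final time. We therefore impose $\eta(\cdot,0)=\iota$ and let the velocity evolve forward from rest at $t=-\infty$. It is driven by a small auxiliary force, which is switched off for $t\ge-1$. If the final velocity points outward at the contact points, then the fluid was embedded just before $t=0$.

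The initial data are thus an output of the construction. We need no family of domains, no nonlinear energy or stability estimates, and no existence theorem for an evolution equation. The final shape is exact, and its contact set is arbitrary.

We borrow several standard devices. These are the flat-manifold viewpoint [7, 10], the outward velocity at the contact points [5–8], the Lagrangian splitting of the equations (as in [11]), parameter-dependent norms [2], and the parameter trick for regularity [3, 9].

## 2. Geometry

Fix a splash domain, and use $\iota$ as local coordinates on $M$. This defines $\nabla$, integration, the outward unit normal $N$ and the norms $\|\cdot\|_r$ of $H^r(M)$. In particular $\nabla\iota=I$. Our conventions are $(\nabla v)_{ij}=\partial_jv_i$ and $(\operatorname{div}B)_i=\partial_jB_{ij}$. The contact set is
$$K=\{x\in M:\ \iota(x)=\iota(y)\text{ for some }y\ne x\}.$$

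**Lemma 1.** *$K$ is a compact proper subset of $\partial M$. Suppose that $\eta\in C^1([-1,0];C^1(M))$, that $\eta(\cdot,0)=\iota$, and that $\eta_t(\cdot,0)\cdot N>0$ on $K$. Then $\eta(\cdot,t)$ is an embedding for all $t<0$ close to $0$.*

*Proof.* Let $\iota(x)=\iota(y)=z$ with $x\neq y$, and take small disjoint open neighbourhoods $U\ni x$ and $U'\ni y$. The open set $\iota(U\cap M^\circ)$ misses $\iota(U'\cap M^\circ)$, and hence misses $\iota(U')$. So $x\in\partial M$, and likewise $y\in\partial M$.

Near $z$, write $\iota(U\cap M^\circ)=\{\sigma<0\}$ with $\nabla\sigma(z)=N(x)$. Then
$$\sigma\circ\iota\le0\ \text{ near }x,\qquad \sigma\circ\iota\ge0\ \text{ near }y .$$
Thus $\sigma\circ\iota$ has a local minimum at $y$, which forces $N(y)=-N(x)$. All points where the coordinate $\iota_1$ is maximal have $N=e_1$, so none of them lies in $K$. The set $K$ is compact because $\iota$ is locally injective.

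Maps $C^1$-close to $\iota$ are immersions, and are injective on each member of a fixed open cover of $M$. So if the last assertion fails, there are negative $t_n\to0$ and points with $\eta(x_n,t_n)=\eta(y_n,t_n)$, where $x_n\to x$ and $y_n\to y\ne x$. Then $\iota(x)=\iota(y)$. With $\sigma$ as above, $\partial_t(\sigma\circ\eta)$ is positive near $(x,0)$ and negative near $(y,0)$. For large $n$ we get the contradiction
$$\sigma(\eta(x_n,t_n))<\sigma(\iota(x_n))\le0\le\sigma(\iota(y_n))<\sigma(\eta(y_n,t_n)).\qquad∎$$

## 3. The stationary Stokes problem

Each point of $M$ has a neighbourhood that $\iota$ identifies with the closure of a smooth bounded domain. Summing over finitely many such patches transfers the Korn, Sobolev, Rellich and interpolation theorems to $M$. Since $d\le3$, the space $H^r(M)$ is an algebra contained in $C^{r-2}(M)$ for every integer $r\ge2$.

We call $(v,q)\in H^1\times L^2$ a weak solution of
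$$-\operatorname{div}(\operatorname{Def}v-B)+\nabla q=f,\qquad(\operatorname{Def}v-B)N=qN\ \text{ on the boundary}\tag{2}$$
if $\int(\operatorname{Def}v-B-qI):\nabla\psi=\int f\cdot\psi$ for all $\psi\in H^1$. We use the following classical theorem; see [1] and [4, §IV.7].

**Stokes regularity.** *On a smooth bounded domain in $\mathbb R^d$, for each integer $r\ge0$, every weak solution of (2) satisfies*
$$\|v\|_{r+2}+\|q\|_{r+1}\le C_r\big(\|f\|_r+\|B\|_{r+1}+\|\operatorname{div}v\|_{r+1}+\|v\|_1+\|q\|_0\big)\tag{3}$$
*whenever the right side is finite.*

The theorem is often stated for $\operatorname{div}v=0$. The general case follows by subtracting from $v$ the gradient of a solution of Poisson's equation.

The theorem also holds on $M$. Indeed, if $\chi$ is a cutoff supported in a patch, then $(\chi v,\chi q)$ solves (2) on that patch with data
$$\chi f-(\operatorname{Def}v-B-qI)\nabla\chi\qquad\text{and}\qquad\chi B+v\otimes\nabla\chi+\nabla\chi\otimes v .$$
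A partition of unity gives (3) on $M$ with the extra term $\|v\|_{r+1}+\|q\|_r$ on the right. Induction on $r$ removes this term.

For $\lambda\in\mathbb C$ put
$$|v|_{r,\lambda}=\|v\|_r+|\lambda|^{r/2}\|v\|_0 .$$
Interpolation gives
$$|\lambda|^{(r-j)/2}\|v\|_j\le C|v|_{r,\lambda}\qquad(0\le j\le r).\tag{4}$$
Here and below, constants do not depend on $\lambda$.

**Lemma 2.** *Let $\operatorname{Re}\lambda\ge1$, $f,B\in L^2$ and $R\in H^1$. The problem*
$$\lambda v-\operatorname{div}(\operatorname{Def}v-B)+\nabla q=f,\quad\operatorname{div}v=\operatorname{div}R,\quad(\operatorname{Def}v-B)N=qN\ \text{ on }\partial M\tag{5}$$
*has a unique weak solution. It satisfies $|v|_{4,\lambda}+\|q\|_3\le C\kappa$ whenever*
$$\kappa:=|f|_{2,\lambda}+|B|_{3,\lambda}+|\lambda R|_{2,\lambda}+\|\operatorname{div}R\|_3<\infty.$$

*Proof.* The form
$$a(v,\psi)=\int\lambda v\cdot\bar\psi+\tfrac12\operatorname{Def}v:\operatorname{Def}\bar\psi$$
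is bounded in the norm $|\cdot|_{1,\lambda}$. By Korn's inequality, $|a(\psi,\psi)|\ge c|\psi|_{1,\lambda}^2$. The Lax–Milgram lemma gives a unique $v$ such that $v-R$ is divergence-free and $a(v,\psi)=\int f\cdot\bar\psi+B:\nabla\bar\psi$ for all divergence-free $\psi\in H^1$. Using (4),
$$|v|_{1,\lambda}\le C\big(|\lambda|^{-1/2}\|f\|_0+\|B\|_0+|R|_{1,\lambda}\big)\le C|\lambda|^{-3/2}\kappa .$$

The map $\operatorname{div}:H^1(M)\to L^2(M)$ is onto: extend a function on $\iota(M^\circ)$ by zero and take the gradient of its Newtonian potential. By the closed range theorem there is a unique pressure $q\in L^2$, and $\|q\|_0\le C(\|f-\lambda v\|_0+\|B\|_0+\|v\|_1)$. Therefore
$$|\lambda|^2\|v\|_0+\|v\|_1+\|q\|_0\le C\kappa .$$
Now apply (3), first with $r=0$ and then with $r=2$. This gives $v\in H^4$ and
$$\|v\|_4+\|q\|_3\le C\big(\kappa+|\lambda|\,\|v\|_2\big)\le C\big(\kappa+\kappa^{1/2}\|v\|_4^{1/2}\big),$$
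where we used $\|v\|_2^2\le C\|v\|_0\|v\|_4$. Absorbing the last term finishes the proof. ∎

The next lemma supplies a linear flow that moves outward on $K$.

**Lemma 3.** *There are finitely many smooth real $\varphi_j,\pi_j$ and real numbers $\mu_j$ with*
$$-\operatorname{div}\operatorname{Def}\varphi_j+\nabla\pi_j=\mu_j\varphi_j,\quad\operatorname{div}\varphi_j=0,\quad(\operatorname{Def}\varphi_j)N=\pi_jN\ \text{ on }\partial M,$$
*such that $\sum_j\varphi_j\cdot N>0$ on $K$.*

*Proof.* By Lemma 1 there is $b\in C^\infty(\partial M)$ of mean zero with $b>0$ on $K$. Solve the Neumann problem $\Delta h=0$, $\partial_Nh=b$ by Lax–Milgram. By local elliptic regularity, $h\in C^\infty(M)$.

We remove the tangential stress of $\nabla h$. Let $\tau$ be a smooth field equal on $\partial M$ to the tangential part of $(\operatorname{Def}\nabla h)N$. Let $\rho$ be a smooth function with $\rho=0$ and $\nabla\rho=N$ on $\partial M$. Put
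$$w=\tfrac12\operatorname{div}\big(\rho^2(\tau\otimes\nabla\rho-\nabla\rho\otimes\tau)\big).$$
By antisymmetry, $\operatorname{div}w=0$. On $\partial M$ we have $w=0$ and $\nabla w=\tau\otimes N$, so $(\operatorname{Def}w)N=\tau$. Hence $\varphi=\nabla h-w$ is divergence-free. On $\partial M$ it satisfies $\varphi\cdot N=b$ and $(\operatorname{Def}\varphi)N=\pi N$, for some $\pi\in C^\infty(M)$.

Let $\mathcal Tf$ be the velocity in (5) for $\lambda=1$ and $B=R=0$. Then $\varphi=\mathcal Tf$ with $f=\varphi-\operatorname{div}\operatorname{Def}\varphi+\nabla\pi$. The operator $\mathcal T$ is symmetric on $L^2$. By (3) it is bounded from $L^2$ to $H^2$, and so it is compact on $L^2$.

Expand $f=\sum f_j$ in eigenvectors of $\mathcal T$. Then $\varphi=\sum\mathcal Tf_j$ converges in $H^2$, hence uniformly. Each nonzero term $\varphi_j=\mathcal Tf_j$ is a multiple of $f_j$, so it solves the stated eigenvalue problem. It is smooth by repeated use of (3). Take a long enough partial sum. ∎

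## 4. Construction of the solution

### Function spaces

Let $\Lambda=\{m+ik:\ m,k\in\mathbb Z,\ m\ge1\}$, and note that $\Lambda$ is closed under addition. For $r\ge2$, let $X^r$ be the weighted Wiener space of real functions
$$v(x,t)=\sum_{\lambda\in\Lambda\cup\{0\}}v_\lambda(x)e^{\lambda t}\quad(t\le0),\qquad\|v\|_{X^r}=\sum_\lambda e^{\sqrt{|\lambda|}}\,|v_\lambda|_{r,\lambda}<\infty .$$
The function determines its coefficients. Indeed, the terms of least real part $m$ sum to $e^{mt}$ times a periodic function, while the rest is $O(e^{(m+1)t})$ as $t\to-\infty$.

Let $X^r_+$ be the subspace with no $\lambda=0$ term. We need three properties.

- **Smoothness in time.** $X^r\subset C^\infty((-\infty,0];H^r)$, because the weight dominates every power of $|\lambda|$.
- **Products.** $X^r$ is a Banach algebra with unit, and $X^r_+$ is a closed ideal. Indeed, the weight is submultiplicative, and $|vw|_{r,\lambda+\mu}\le C|v|_{r,\lambda}|w|_{r,\mu}$ because $H^r$ is an algebra contained in $L^\infty$.
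- **Derivatives and integrals.** By (4), and since $|\lambda|\ge1$ on $\Lambda$, the following maps are bounded:
$$X^{r+1}\hookrightarrow X^r,\qquad\nabla:X^{r+1}\to X^r,\qquad\partial_t:X^{r+2}\to X^r_+,\qquad\textstyle\int_0^t:X^r_+\to X^r .$$

Pressures will lie in the space $P$ of real series over $\Lambda$ with $\sum e^{\sqrt{|\lambda|}}\|q_\lambda\|_3<\infty$. Data will lie in the Banach space
$$Y=\{(f,B,R):\ f,\,R,\,R_t\in X^2_+,\quad B,\,\operatorname{div}R\in X^3_+\}.$$
Apply Lemma 2 to each coefficient and sum. For data in $Y$, the system
$$v_t-\operatorname{div}(\operatorname{Def}v-B)+\nabla q=f,\quad\operatorname{div}v=\operatorname{div}R,\quad(\operatorname{Def}v-B)N=qN\ \text{ on }\partial M\tag{6}$$
then has a unique solution in $X^4_+\times P$. Its velocity $v=\mathcal S(f,B,R)$ defines a bounded operator $\mathcal S:Y\to X^4_+$.

### The nonlinear equations

Given a final position $\zeta\in H^4(M)$ near $\iota$ and a small $v\in X^4_+$, put
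$$\eta=\zeta+\int_0^tv,\quad F=\nabla\eta,\quad A=F^{-1},\quad D=\nabla v\,A+(\nabla v\,A)^T,\quad E=F^TDA^T .$$
Here $F$ is close to $I$ in the algebra $X^3$, so $A\in X^3$. Write $(\operatorname{div}_AD)_i=A_{kj}\partial_kD_{ij}$ and $\operatorname{adj}F=(\det F)A$. For a force $G\in X^2_+$, consider
$$F^T(v_t-\operatorname{div}_AD)+\nabla q=G,\quad\operatorname{div}\big((\operatorname{adj}F)v\big)=0,\quad EN=qN\ \text{ on }\partial M .\tag{7}$$

This is (1) in Lagrangian form, with body force $(A^TG)\circ\eta^{-1}$. To see this, define $u,p$ locally by $v=u\circ\eta$ and $q=p\circ\eta$. Then $D=(\operatorname{Def}u)\circ\eta$ and $\nabla q=F^T(\nabla p)\circ\eta$, and the normal $n\circ\eta$ is parallel to $A^TN$. Finally, Piola's identity gives
$$\operatorname{div}\big((\operatorname{adj}F)v\big)=\operatorname{tr}(\nabla v\operatorname{adj}F)=\det F\,(\operatorname{div}u)\circ\eta .$$

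System (7) is exactly (6) with data $(G,0,0)+\mathcal N(\zeta,v)$, where $\mathcal N=(f,B,R)$ is given by
$$f=(I-F^T)v_t+F^T\operatorname{div}_AD-\operatorname{div}E,\qquad B=\operatorname{Def}v-E,\qquad R=(I-\operatorname{adj}F)v .\tag{8}$$
Moreover,
$$\operatorname{div}R=\operatorname{tr}\big(\nabla v\,(I-\operatorname{adj}F)\big),\qquad R_t=(I-\operatorname{adj}F)v_t-(\operatorname{adj}F)_t\,v,\qquad F_t=\nabla v .\tag{9}$$

These formulas involve only bounded linear maps, products and inversion in the algebras $X^2$ and $X^3$. So $\mathcal N$ is a $C^\infty$ map into $Y$. For fixed $F$ the expressions are linear in $v$, and they vanish when $F\equiv I$. When $\zeta=\iota$, both $F-I$ and $F_t$ are $O(\|v\|_{X^4})$ in $X^3$. Hence
$$\mathcal N(\iota,v)=O(\|v\|_{X^4}^2).$$

The implicit function theorem therefore applies to the equation
$$v=\mathcal S\big((G,0,0)+\mathcal N(\zeta,v)\big)$$
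at $(\zeta,G,v)=(\iota,0,0)$. It gives the following.

**Proposition 4.** *There are open neighbourhoods $\mathcal U$ of $(\iota,0)$ in $H^4\times X^2_+$ and $\mathcal W$ of $0$ in $X^4_+$ with this property. For each $(\zeta,G)\in\mathcal U$, system (7) has exactly one solution $(v,q)\in\mathcal W\times P$. Its velocity $\mathbf v(\zeta,G)$ is a $C^\infty$ function of $(\zeta,G)$, and*
$$\mathbf v(\iota,G)=\mathcal S(G,0,0)+O(\|G\|_{X^2}^2).$$

### Proof of Theorem B, part 1

Take $\varphi_j,\mu_j$ from Lemma 3. Choose real functions
$$\theta_j(t)=\sum_{k\in\mathbb Z}c_{jk}e^{(1+ik)t},\qquad|c_{jk}|\le Ce^{-c|k|^{2/3}},\qquad\theta_j(t)=e^{-\mu_jt}\ \text{ on }[-1,0].$$
To obtain $e^{-t}\theta_j$, multiply $e^{-(1+\mu_j)t}$ by a cutoff of Gevrey class $3/2$, supported in $(-2,1)$ and equal to $1$ on $[-1,0]$. Then extend it $2\pi$-periodically. Put
$$V=\sum_j\theta_j\varphi_j\in X^4_+,\qquad G=\sum_j(\theta_j'+\mu_j\theta_j)\varphi_j\in X^2_+ .$$
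Then $V=\mathcal S(G,0,0)$, with pressure $\sum\theta_j\pi_j$. The force $G$ vanishes for $-1\le t\le0$, and $V(\cdot,0)\cdot N>0$ on $K$.

Let
$$v=\mathbf v(\iota,\varepsilon G)=\varepsilon V+O(\varepsilon^2).$$
Since $K$ is compact, we can fix $\varepsilon>0$ so small that $v(\cdot,0)\cdot N>0$ on $K$. By Lemma 1 there is $T\in(0,1)$ such that $\eta=\iota+\int_0^tv$ is an embedding for $-T\le t<0$. The force vanishes on this interval. So $u=v\circ\eta^{-1}$ and $p=q\circ\eta^{-1}$ form a classical solution of (1), and $\eta(\cdot,0)=\iota$. ∎

## 5. Smoothness: proof of Theorem B, part 2

**The surface.** Fix $x\in\partial M$. Choose smooth vector fields $Z_1,\dots,Z_{d-1}$ on $M$ that are tangent to $\partial M$ and span its tangent space at $x$. For $a\in\mathbb R^{d-1}$, let $\Phi_a:M\to M$ be the time-one flow of $\sum a_iZ_i$.

Relabelling the particles does not change the Eulerian solution. Hence $(v\circ\Phi_a,q\circ\Phi_a)$ solves (7) with final position and force
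$$\zeta_a=\iota\circ\Phi_a,\qquad G_a=\varepsilon(\nabla\zeta_a)^T(G\circ\Phi_a).$$
Since $\iota$ and the $\varphi_j$ are smooth, $a\mapsto(\zeta_a,G_a)$ is a $C^\infty$ map into $H^4\times X^2_+$. By dominated convergence, $v\circ\Phi_a\to v$ in $X^4$ as $a\to0$. The uniqueness in Proposition 4 therefore gives
$$v\circ\Phi_a=\mathbf v(\zeta_a,G_a)\qquad\text{for small }a .$$
The right side is a $C^\infty$ function of $a$ with values in $X^4$. So $(a,t)\mapsto\eta(\Phi_a(x),t)$ is $C^\infty$. As $a\mapsto\Phi_a(x)$ is a chart of $\partial M$ near $x$, the map $\eta$ is $C^\infty$ on $\partial M\times[-T,0]$. In particular, $\Omega(t)$ is a $C^\infty$ domain for each $t\in[-T,0)$.

**The velocity and pressure.** Fix $t_0\in[-T,0)$ and relabel the particles by their positions in $\Omega(t_0)$. This is a $C^2$ change of variables. Now (6), with data (8), holds on the smooth domain $\Omega(t_0)$ for $t$ near $t_0$, and $F(\cdot,t_0)=I$. Put
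$$v_j=\partial_t^jv(\cdot,t_0)\in C^2,\qquad q_j=\partial_t^jq(\cdot,t_0)\in C^1 .$$

Differentiate the equations $j$ times at $t_0$. Then $(v_j,q_j)$ solves (2) with data $f_j-v_{j+1}$ and $B_j$, and $\operatorname{div}v_j=g_j$. Here $f_j,B_j,g_j$ are the $j$th time derivatives of $f,B,\operatorname{div}R$. Since $F(\cdot,t_0)=I$ and $F_t=\nabla v$, formulas (8) and (9) show that:

- $B_j$ and $g_j$ are polynomials in the $\nabla v_i$ with $i<j$;
- $f_j$ is a polynomial in the $v_i$ with $i\le j$ and the $\nabla v_i,\nabla^2v_i$ with $i<j$.

Suppose that all $v_j$ lie in $H^r$, as they do for $r=2$. If $v_i\in H^{r+2}$ for all $i<j$, then $f_j-v_{j+1}\in H^r$ and $B_j,g_j\in H^{r+1}$. By (3), $v_j\in H^{r+2}$ and $q_j\in H^{r+1}$. Induction on $j$ shows that this holds for all $j$. Iterating in $r$, we conclude that $u(\cdot,t_0)=v_0$ and $p(\cdot,t_0)=q_0$ are $C^\infty$ up to the boundary. ∎

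This completes the proofs of Theorems B and A.

## 6. A remark on rough targets

Coutand and Shkoller also obtain a splash arbitrarily close in $H^3$ to a given $H^3$ splash domain [8, Theorem 10.1]. With the target described by an immersion, this too follows from Theorem B.

Suppose that $\iota$ is only of class $H^3\subset C^1$. The proof of Lemma 1 is unchanged. It shows that $\iota-\delta W$ is an embedding for small $\delta>0$, if $W$ is smooth and $W\cdot N>0$ on $\partial M$. So there is a smooth embedding arbitrarily $H^3$-close to $\iota$. There is also a smooth non-injective map arbitrarily close to $\iota$: smooth $\iota$, then restore one contact pair with a small bump.

On the segment joining these two maps, take the first non-injective map. It is an immersion and a $C^1$-limit of embeddings. It is injective on $M^\circ$, because an interior double point would persist under small perturbations. It is therefore a smooth splash domain close to $\iota$, and Theorem B applies to it.

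To obtain a single contact point, first precompose this map with a short flow of a suitable vector field. The field should vanish at the two points of one contact pair and point strictly inward on the rest of $\partial M$.
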